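\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\heading}[1]{\medskip\par\noindent\textbf{#1}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\ext}{\textnormal{\textsc{RepExt}(\textsf{INT})}}
\newcommand{\reorder}{\textnormal{\textsc{Reorder}}}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\ind}{ind}
\newcommand{\computationproblem}[3]{%
  \begin{center}
  \begin{tabular}{rp{10.5cm}}
  \textsc{Problem:} & #1\\
  \textsc{Input:} & #2\\
  \textsc{Output:} & #3
  \end{tabular}
  \end{center}}

\title{Extending Partial Interval Representations\\by Monotone Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
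\maketitle

\begin{abstract}
In the partial representation extension problem for interval graphs, some
vertices of a graph come with fixed intervals, and intervals have to be found
for all the others. Klav\'{\i}k, Kratochv\'{\i}l, Otachi, Saitoh and
Vysko\v{c}il, and also Bl\"asius and Rutter, solved it in linear time when the
fixed endpoints are given sorted.

We give a short proof of this theorem. We show that an extension exists exactly
when a non-decreasing map sends the fixed intervals onto their counterparts in
the representation defined by some consecutive ordering of the maximal cliques.
The missing intervals are then preimages under this map. The condition has to be
checked only for neighboring endpoints, so it amounts to linearly many
precedence constraints between cliques, which are solved by topological sorting
in the PQ-tree.
\end{abstract}

\section{Introduction}

Many graph classes are defined by geometric representations, and interval
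graphs are the basic example. An \emph{interval representation} $\calR$ of a
graph $G$ gives each vertex $v$ a closed interval $R_v=[\ell_v,r_v]$ so that two
distinct vertices are adjacent exactly when their intervals meet. Endpoints may
coincide, and an interval may be a single point. The graphs having such a
representation are the \emph{interval graphs} (\textsf{INT}). Booth and
Lueker~\cite{bl} showed how to recognize them in linear time.

\heading{Partial Representation Extension.}
Suppose that a part of the picture is drawn in advance. Formally, a
\emph{partial representation} $\calR'=\{R'_v\}$ of $G$ is an interval
representation of an induced subgraph, whose vertices are \emph{pre-drawn}. An
\emph{extension} of $\calR'$ is an interval representation of $G$ with
$R_v=R'_v$ for all pre-drawn $v$. If one exists, $\calR'$ is \emph{extendible}.

\computationproblem
{Partial representation extension -- \ext}
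{A graph $G$ with a partial representation $\calR'$.}
{An extension of $\calR'$, or the answer that there is none.}

\noindent We give a new proof of the main theorem of Klav\'{\i}k,
Kratochv\'{\i}l, Otachi, Saitoh and Vysko\v{c}il~\cite{kkosv}.

\begin{theorem}\label{thm:main}
For a graph with $n$ vertices and $m$ edges whose pre-drawn endpoints are given
in sorted order, \ext\ can be solved in time $\bigO(n+m)$.
\end{theorem}

By Fulkerson and Gross~\cite{fg}, the maximal cliques of an interval graph can
be numbered so that those containing any vertex $v$ form a range
$s(v),\dots,t(v)$. Write $s(v)$ at the left endpoint and $t(v)$ at the right
endpoint of every pre-drawn interval. We prove that $\calR'$ is extendible if and
only if, for some such numbering, \emph{the written numbers are a non-decreasing
function of the position}. To find the numbering, it suffices to impose
inequalities between endpoints which are neighbors in the sorted list, and each
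of these involves only the cliques of two vertices.

\heading{Previous Results.}
The problem was introduced in~\cite{kkv} and solved there in time $\bigO(n^2)$.
Bl\"asius and Rutter~\cite{br} reach linear time by a reduction to simultaneous
representations of two interval graphs, which they solve in their framework of
simultaneous PQ-ordering. Rutter and Stumpf~\cite{rs} solve the simultaneous
problem in linear time for any number of graphs with one common part. Both
routes go through a more general problem.

The simplest proof we know, and the closest to ours, is the direct one
in~\cite{kkosv}. Its method also underlies the later work on bounded
representations~\cite{bko} and on minimal obstructions~\cite{ks}. It finds for
each maximal clique the points of the line where the clique can be placed, and
derives from them an interval order of the cliques. It has three technical
parts, and our proof needs none of them.
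\begin{enumerate}
\item The cliques are placed greedily, and a connectivity argument shows that
the placement never gets stuck. We obtain all missing intervals at once, as
preimages under a single map.
\item The interval order is computed by a sweep which maintains counters and
lists of watched cliques. We never determine where a clique can be placed.
\item The interval order can have quadratically many comparable pairs, so a
special algorithm is developed to reorder a PQ-tree according to it. We have only
$\bigO(n+m)$ pairs, and ordinary topological sorting is enough.
\end{enumerate}

From~\cite{kkosv} we keep the plan of reordering the PQ-tree of $G$, and the
elementary algorithm of~\cite[\S2.1]{kkosv} for explicitly listed pairs, which we
prove again as Proposition~\ref{prop:reorder}. Side constraints for interval
graphs were considered already by Korte and M\"ohring~\cite{km}.
Bonomo-Braberman et al.~\cite{boss} order vertices by their last cliques and
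translate restrictions on this order to the PQ-tree, which corresponds to the
part of our condition comparing two right endpoints. The contributions of this
paper are the characterization with its proof by preimages
(Proposition~\ref{prop:monotone}) and its encoding of linear size
(Lemma~\ref{lem:pairs}).

\heading{Sorted Representations.}
As in~\cite{kkosv}, the graph is given by adjacency lists, and the pre-drawn
endpoints are listed from left to right, with ties in any order. Operations with
positions take constant time. Extendibility is decided by comparing positions
only; arithmetic with them is used just to write down the new intervals.

\heading{Structure.}
In \S\ref{sec:pq}, we recall PQ-trees and reorder them according to a list of
pairs. In \S\ref{sec:ext}, we prove Theorem~\ref{thm:main}. We quote two standard
tools: the construction of the PQ-tree of an interval graph, and lowest common
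ancestor queries. The optional \S\ref{sec:sort} shows that the second one can be
avoided. We close with a question in \S\ref{sec:open}.

\section{PQ-trees and Precedence Constraints}\label{sec:pq}

A \emph{PQ-tree} $T$ is a rooted ordered tree in which every inner node has at
least two children and is marked as a \emph{P-node} or a \emph{Q-node}. A
\emph{reordering} of $T$ is obtained by permuting the children of each P-node
arbitrarily, and by keeping or reversing the order of the children of each
Q-node. Its \emph{frontier} is the left-to-right ordering of its leaves.

Let $D$ be a list of ordered pairs of distinct leaves. An ordering of the leaves
is \emph{compatible} with $D$ if $a$ precedes $b$ for every $(a,b)\in D$. The list
need not be transitive or acyclic.

\computationproblem
{Reordering -- $\reorder(T,D)$}
{A PQ-tree $T$ with $q$ leaves and a list $D$ of pairs.}
{A reordering of $T$ whose frontier is compatible with $D$, or the answer that
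there is none.}

\begin{proposition}[cf.~{\cite[\S2.1]{kkosv}}]\label{prop:reorder}
The problem $\reorder(T,D)$ is solvable in time $\bigO(q+|D|)$.
\end{proposition}

\begin{proof}
For $(a,b)\in D$, let $N$ be the lowest common ancestor of $a$ and $b$, and let
$A$ and $B$ be the children of $N$ whose subtrees contain $a$ and $b$. In any
reordering, $a$ precedes $b$ if and only if $A$ precedes $B$, so we record the arc
$A\to B$ at $N$. The nodes can now be treated independently. At a P-node, we sort
the children topologically. At a Q-node, we test both allowed orders against the
arcs. A solution exists exactly when we succeed at every node, and since $T$ has
fewer than $2q$ nodes, this takes time $\bigO(q+|D|)$.

It remains to find the arcs. After linear-time preprocessing of a rooted tree,
the lowest common ancestor of two nodes can be found in constant
time~\cite{ht,bf}. This gives $N$. Then we traverse $T$ once, keeping the path
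from the root in an array, and we read $A$ and $B$ one level below $N$ when we
visit $a$ and $b$.
\end{proof}

\section{Extending Interval Representations}\label{sec:ext}

We first recall how the PQ-tree of a graph describes its clique orderings. Then we
characterize the orderings which yield an extension, and describe them by a short
list of pairs.

\subsection{Orderings of Maximal Cliques}

Let $K(v)$ be the set of maximal cliques of $G$ containing the vertex $v$. An
ordering $c_1,\dots,c_q$ of all maximal cliques is \emph{consecutive} if every
$K(v)$ forms a block in it, that is,
\[
K(v)=\{c_{s(v)},c_{s(v)+1},\dots,c_{t(v)}\}
\]
for some $s(v)\le t(v)$. Two vertices are adjacent exactly when they lie in a
common maximal clique. Hence, for every consecutive ordering, the real intervals
\[
S_v=[s(v),t(v)]
\]
form a representation of $G$. We use the classical recognition algorithm in the
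following form.

\begin{theorem}[Booth and Lueker~\cite{bl}, using~\cite{fg,rtl}]\label{thm:bl}
In time $\bigO(n+m)$, one can either find that $G$ is not an interval graph, or
list its maximal cliques and build a PQ-tree such that the frontiers of its
reorderings are exactly the consecutive orderings. In the latter case, there are
at most $n$ maximal cliques and $\sum_v|K(v)|=\bigO(n+m)$.
\end{theorem}

\subsection{Monotone Orderings}

From now on, an \emph{endpoint} is one of $\ell_v$ and $r_v$ for a pre-drawn
vertex $v$. Endpoints sharing a position remain distinct objects, and $e\le f$
compares the positions of $e$ and $f$. A consecutive ordering gives each endpoint
an \emph{index}:
\[
\ind(\ell_v)=s(v),\qquad \ind(r_v)=t(v).
\]
The ordering is \emph{monotone} if $e\le f$ implies $\ind(e)\le\ind(f)$ for all
endpoints $e$ and $f$. In particular, endpoints at the same position then have the
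same index.

\begin{proposition}\label{prop:monotone}
A partial representation $\calR'$ is extendible if and only if $G$ has a monotone
consecutive ordering. Given such an ordering and the sorted endpoints, an
extension can be constructed in time $\bigO(n+m)$.
\end{proposition}

\begin{proof}
Suppose that we have a monotone ordering $c_1,\dots,c_q$. Choose $x<y$ so that
all endpoints lie strictly between them. In the plane, take the points $(x,0)$,
$(y,q+1)$, and $(e,\ind(e))$ for all endpoints $e$, and join them by segments from
left to right. By monotonicity, we get the graph of a continuous non-decreasing
surjection $\varphi\colon[x,y]\to[0,q+1]$. We put
\[
R_v=\begin{cases}
R'_v & \text{if $v$ is pre-drawn,}\\
\varphi^{-1}(S_v) & \text{otherwise.}
\end{cases}
\]
Every $R_v$ is a closed interval with $\varphi(R_v)=S_v$. In the first case this
holds since $\varphi(\ell_v)=s(v)$ and $\varphi(r_v)=t(v)$, and in the second case
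since $\varphi$ is onto. Pairs of pre-drawn vertices are represented correctly by
$\calR'$. If $w$ is not pre-drawn, then for every vertex $v$,
\[
R_v\cap R_w\ne\emptyset
\iff \varphi(R_v)\cap S_w\ne\emptyset
\iff S_v\cap S_w\ne\emptyset.
\]
The intervals $S_v$ represent $G$, so we have an extension. To compute it, we read
$s$ and $t$ off the cliques, and find the intervals
$\varphi^{-1}(1),\dots,\varphi^{-1}(q)$ in one pass over the $\bigO(n)$ segments.
Then $R_w=[\min\varphi^{-1}(s(w)),\max\varphi^{-1}(t(w))]$.

Conversely, let $\calR$ be an extension. By the Helly property, the intervals of
a maximal clique $c$ have a common point; we fix one and call it the
\emph{clique-point} $\cp(c)$. By maximality, $\cp(c)\in R_v$ if and only if
$v\in c$. So the clique-points are distinct, and their left-to-right order gives a
consecutive ordering $c_1,\dots,c_q$. We check that it is monotone.
\begin{itemize}
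\item We have $s(v)=\min\{i:\cp(c_i)\ge\ell_v\}$ and
$t(v)=\max\{i:\cp(c_i)\le r_v\}$. Thus $\ell_u\le\ell_v$ implies $s(u)\le s(v)$,
and $r_u\le r_v$ implies $t(u)\le t(v)$.
\item If $r_u\le\ell_v$, then
$\cp(c_{t(u)})\le r_u\le\ell_v\le\cp(c_{s(v)})$, so $t(u)\le s(v)$.
\item Let $\ell_u\le r_v$. If $R_u$ meets $R_v$, then $S_u$ meets $S_v$, so
$s(u)\le t(v)$. Otherwise $r_u<\ell_v$, and the previous item gives
$s(u)\le t(u)\le s(v)\le t(v)$.\qedhere
\end{itemize}
\end{proof}

\heading{From Inequalities to Pairs.}
The indices depend on the ordering, which is not known yet. However, one
inequality between them can be expressed by a few pairs that are known in advance.
We store the sets $K(v)$ as lists sorted by an arbitrary fixed numbering of the
cliques; one pass over the cliques produces all these lists.

\begin{lemma}\label{lem:pairs}
Let $e$ be an endpoint of $u$ and let $f$ be an endpoint of $v$, where possibly
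$u=v$. In time $\bigO(|K(u)|+|K(v)|)$, we can construct a list $D(e,f)$ of pairs
of distinct cliques such that a consecutive ordering satisfies
$\ind(e)\le\ind(f)$ if and only if it is compatible with $D(e,f)$.
\end{lemma}

\begin{proof}
In every consecutive ordering, $K(u)$ and $K(v)$ are blocks. If they are disjoint,
the inequality says that $K(u)$ comes before $K(v)$. Any single pair from
$K(u)\times K(v)$ expresses this. Otherwise, we fix $c\in K(u)\cap K(v)$ and take
the following pairs.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cccl}
 & $e,\ f$ & inequality & $D(e,f)$\\ \hline
(i) & $\ell_u,\ \ell_v$ & $s(u)\le s(v)$ &
  $(c,b)$ for $b\in K(v)\setminus K(u)$\\
(ii) & $r_u,\ r_v$ & $t(u)\le t(v)$ &
  $(a,c)$ for $a\in K(u)\setminus K(v)$\\
(iii) & $r_u,\ \ell_v$ & $t(u)\le s(v)$ &
  $(a,c)$ for $a\in K(u)\setminus\{c\}$, and
  $(c,b)$ for $b\in K(v)\setminus\{c\}$\\
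(iv) & $\ell_u,\ r_v$ & $s(u)\le t(v)$ & no pairs
\end{tabular}
\end{center}
Inequality (i) fails exactly when some $b\in K(v)\setminus K(u)$ precedes the
whole block $K(u)$. For a clique outside this block, that is the same as preceding
$c$. Row (ii) is symmetric. For the last two rows, let $c=c_j$, so that
$j\in S_u\cap S_v$. Since $s(v)\le j\le t(u)$, inequality (iii) holds exactly when
$c$ is the last clique of $K(u)$ and the first clique of $K(v)$, which is what the
pairs say. Since $s(u)\le j\le t(v)$, inequality (iv) always holds. In each case,
the pairs are found by merging the lists $K(u)$ and $K(v)$.
\end{proof}

\heading{The Algorithm.}
Let $e_1\le e_2\le\dots\le e_{2k}$ be the sorted list of the endpoints.
\begin{enumerate}
\item Build the PQ-tree $T$ of Theorem~\ref{thm:bl}. If $G$ is not an interval
graph, answer ``no''.
\item Start with an empty list $D$. For each $i<2k$, append $D(e_i,e_{i+1})$. If
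$e_i$ and $e_{i+1}$ have the same position, append also $D(e_{i+1},e_i)$.
\item Solve $\reorder(T,D)$. If there is no solution, answer ``no''.
\item Construct the map $\varphi$ for the resulting frontier, and give each vertex
$v$ which is not pre-drawn the interval $\varphi^{-1}(S_v)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By transitivity, a consecutive ordering is monotone if and only if
$\ind(e_i)\le\ind(e_{i+1})$ for all $i<2k$, with equality whenever $e_i$ and
$e_{i+1}$ have the same position. By Lemma~\ref{lem:pairs}, this holds if and only
if the ordering is compatible with $D$. So Step~3 finds a monotone consecutive
ordering exactly when one exists, and the algorithm is correct by
Proposition~\ref{prop:monotone}.

Each endpoint takes part in at most four inequalities of Step~2. Hence both the
time of this step and the length of $D$ are
$\bigO\bigl(\sum_v|K(v)|\bigr)=\bigO(n+m)$. Steps 1, 3 and 4 take time
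$\bigO(n+m)$ by Theorem~\ref{thm:bl}, Proposition~\ref{prop:reorder} and
Proposition~\ref{prop:monotone}, respectively.
\end{proof}

As an example, take two disjoint stars whose centers $u$ and $v$ are pre-drawn
with $\ell_u<r_u<\ell_v<r_v$. This instance is used in~\cite{kkosv} to show that
the interval order can have quadratic size. Our list $D$ consists of a single
pair, because the PQ-tree already keeps the cliques of each star together.

\section{Reordering without Ancestor Queries}\label{sec:sort}

The proof of Theorem~\ref{thm:main} is complete. The only tool it quotes beyond
those used in~\cite{kkosv} is the data structure for lowest common ancestors. For
a reader who prefers to do without it, we show that Step~3 can be replaced by one
bucket sort.

Every pair $(a,b)\in D$ comes from endpoints $e\le f$ of some vertices $u\in a$ and
$v\in b$. We give it the \emph{tag} $z=\ell_v$ if it comes from row (ii), and
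$z=r_u$ otherwise. The clique-points of every extension satisfy
\begin{equation}\label{eq:tag}
\cp(a)\le z\le\cp(b).
\end{equation}
Indeed, $\cp(a)\le r_u$ and $\ell_v\le\cp(b)$. This settles the case of disjoint
blocks and row (iii), where $r_u\le\ell_v$. In row (i), we have
$\ell_u\le\ell_v\le\cp(b)$ and $u\notin b$, so $r_u<\cp(b)$. Row (ii) is symmetric.

For a node $N$ of $T$, let $\alpha(N)$ be the largest tag of a pair whose second
clique lies in the subtree of $N$, or $-\infty$ if there is none. Let $\beta(N)$ be
the smallest tag of a pair whose first clique lies there, or $+\infty$. These values
play the role of the handles of~\cite[\S2.2]{kkosv}. A reordering is \emph{good} if
$\alpha(A)<\beta(B)$ whenever a node $A$ precedes its sibling $B$.

The reordering given by the clique-points of an extension is good. Namely,
by~\eqref{eq:tag}, $\alpha(A)$ is at most the last clique-point of $A$, and
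$\beta(B)$ is at least the first clique-point of $B$. Conversely, the frontier of a
good reordering is compatible with $D$, and so it yields an extension. Namely, if
$(a,b)\in D$ has tag $z$, and $a$ and $b$ lie in the subtrees of siblings $A$ and
$B$, then $\beta(A)\le z\le\alpha(B)$, so $B$ does not precede $A$. It therefore
suffices to look for a good reordering.

We replace $-\infty$, the tags and $+\infty$ by their ranks in $\{0,\dots,2k+1\}$,
giving equal positions equal ranks, and compute $\alpha$ and $\beta$ from the leaves
up. A given order of siblings is tested in one pass, by keeping the running maximum
of $\alpha$. At a Q-node, we test both orders. At a P-node, we test only an order
by non-decreasing $\alpha+\beta$. If this test fails, some siblings $A$ and $B$
satisfy
\[
\alpha(A)+\beta(A)\le\alpha(B)+\beta(B)
\qquad\text{and}\qquad
\alpha(A)\ge\beta(B).
\]
Then also $\alpha(B)\ge\beta(A)$. So neither of them may precede the other, and no
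good reordering exists. A single bucket sort of all nodes by $\alpha+\beta$ orders
the children of all P-nodes, and the total time is $\bigO(n+|D|)$.

\section{An Open Problem}\label{sec:open}

The one complicated step left in the algorithm is the construction of the PQ-tree.
For recognition, it can be replaced by several sweeps of lexicographic
breadth-first search~\cite{cos}. We do not know whether the same is true for
extension.

\begin{problem}
Can a monotone consecutive ordering be found in linear time by a bounded number of
graph searches, without building a PQ-tree?
\end{problem}

\end{document}
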